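\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{gconj}{Global conjecture}
\newtheorem*{lconj}{Local conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbf{Z}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
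\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Deep congruences between newforms]
{Construction of deep congruences between newforms of opposite Atkin--Lehner signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit families of $\phi$-modules which join two semistable
representations of opposite signs. We use them to study the congruences of depth
linear in the weight $k$ that were conjectured by Conti and Gr\"af. For every
prime $p$, we prove their local conjecture up to an error $O(\log k)$ in the
exponent, in the range where almost all $\LL$-invariants of newforms are expected
to lie. We show that it is false without such an error, and we prove a corrected
version with the exact exponent. We deduce their global conjecture for an
asymptotic proportion at least $1-2/(p-1)$ of the newforms which lift a generic
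residual representation of multiplicity one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We fix a prime $p$ and an embedding $\overline{\Q}\hookrightarrow\Qpbar$, we write
$G=\operatorname{Gal}(\Qpbar/\Qp)$, and we normalize the valuation $v$ by
$v(p)=1$. The weight $k\geq 4$ is even, and we put
\[ h=k-1,\qquad L=\lceil\log_p k\rceil . \]
Two numbers are congruent modulo $p^n$, for a real $n$, if their difference has
valuation at least $n$. Two representations are congruent if their traces are,
and two newforms are congruent if their Hecke eigenvalues away from $p$ are.

\subsection{Main results}
The restriction to $G$ of the representation attached to a newform $f$ of weight
$k$ and level $\Gamma_0(p)$ is a semistable representation
$V_{k,\LL,\varepsilon}$. Here $\LL=\LL(f)$ is the $\LL$-invariant, and
$\varepsilon=a_p(f)/p^{k/2-1}$ is the opposite of the Atkin--Lehner sign.
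Conti and Gr\"af \cite{CG26} found numerically that these newforms come in pairs
which are congruent modulo a very high power of $p$. Putting
$C_{p,k}=\lfloor\log_p\frac{k-2}{p-1}\rfloor+5$, they made two conjectures. (In the
first one they also assume that $p$ splits completely in the Hecke field; we will
not need this.)

\begin{gconj}
Let $f$ be a newform of weight $k$ and level $\Gamma_0(p)$ with
$\ell=-v(\LL(f))>C_{p,k}$. There is a unique newform $f'$ of the same weight and
level such that
\begin{enumerate}
\item[(i)] $f$ and $f'$ have opposite signs;
\item[(ii)] $v(\LL(f)+\LL(f'))\geq -C_{p,k}$;
\item[(iii)] $f$ and $f'$ are congruent modulo $p^{\ell+1}$.
\end{enumerate}
\end{gconj}

\begin{lconj}
If $\LL,\LL'\in\Qp$ satisfy $\ell=-v(\LL)>C_{p,k}$ and
$v(\LL+\LL')\geq-C_{p,k}$, then $V_{k,\LL,1}$ and $V_{k,\LL',-1}$ are congruent
modulo $p^{\ell+1}$.
\end{lconj}

According to a conjecture of Bergdall and Pollack \cite{BP24}, proved in generic
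locally reducible cases by An \cite{An24}, the numbers $\ell$ become
equidistributed between $0$ and
\[ \ell_{\max}=\frac{(p-1)h}{2(p+1)} . \]
The predicted exponent therefore grows linearly with $k$. The earlier theoretical
evidence concerns congruences modulo $p$. Rozensztajn \cite{Ro15} produces such
congruences between newforms of opposite signs, and the results of \cite{An24}
give congruent pairs with the same $\ell$ (see \cite[\S 1]{CG26}). In small weight,
the role of the signs was noticed by Calegari and Stein \cite{CS04}. The reduction
of $V_{k,\LL,\varepsilon}$ modulo $p$ is computed in \cite{BM02,ChG23} for
$k\leq p+1$ and in \cite{BLL23} for very large $\ell$. No case of the local
conjecture is proved in \cite{CG26}.

Our first result is the local conjecture for $\ell\leq\ell_{\max}$, up to a
logarithmic error in the exponent. It holds for every $p$ and every residual
representation.

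\begin{theo}\label{A}
Let $\LL,\LL'\in\Qpbar$ and $C\geq 0$ satisfy $\ell=-v(\LL)\leq\ell_{\max}$ and
$v(\LL+\LL')\geq-C$. If $n=\ell-C-3L-4$ is positive, then $V_{k,\LL,1}$ and
$V_{k,\LL',-1}$ contain $G$-stable lattices which are isomorphic modulo $p^n$.
\end{theo}

To reach the exponent $\ell+1$, one has to prescribe $\LL+\LL'$ modulo $p$.
Assume that $p\geq 11$. To an integer $j$ we attach integers $a,\beta,a',d$ by
\[ 2j-h=(p-1)a+\beta,\quad 0\leq\beta<p-1,\qquad a'=pa+\beta,\qquad d=h-j-a=j-a'. \]
We say that $j$ is \emph{good} if the following hold, where $C_0$ is a
sufficiently large absolute constant:
\begin{enumerate}
\item $3\leq\beta\leq p-4$;
\item $a\geq C_0L$ and $d\geq C_0L$;
\item $v(a-i)\leq i$ for $0\leq i<a$, and $v(a+1+i)\leq i$ for all $i\geq 0$.
\end{enumerate}
With $H_m=1+1/2+\cdots+1/m$, we then put
\begin{gather*}
\ell_j=j-\frac k2+v\left(\frac{(j+a)!}{(d-1)!\,a!\,a'!}\right),\\
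c_j=\frac{2}{1-p}\bigl((p+1)(H_{d-1}+H_{j+a})-2H_a-2pH_{a'}\bigr).
\end{gather*}
We have $\ell_j=j-k/2+O(L)$ and $v(c_j)\geq-\lfloor\log_p h\rfloor\geq-C_{p,k}$.
In this article, the constant implied in $O(L)$ is always absolute.

\begin{theo}\label{B}
Let $p\geq 11$, let $j$ be good, and let $\LL,\LL'\in\Qpbar$ have valuation
$-\ell_j$. For $0<n\leq\ell_j+1$, the representations $V_{k,\LL,1}$ and
$V_{k,\LL',-1}$ are congruent modulo $p^n$ if and only if
$v(\LL+\LL'-c_j)\geq n-\ell_j$. In particular, they are congruent modulo
$p^{\ell_j+1}$ exactly when $\LL+\LL'\equiv c_j \bmod p$.
\end{theo}

For large $k$ there are good $j$ with $\ell_j>C_{p,k}$ (lemma \ref{count}). If we
take $\LL'=-\LL+c_j+p^{-C_{p,k}}$, the exponent of the congruence is exactly
$\ell_j-C_{p,k}$. The local conjecture is therefore false as stated, and an error
of order $\log k$ cannot be avoided in it.

We now turn to modular forms. Let $\omega$ be the cyclotomic character modulo $p$,
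or its Teichm\"uller lift, and let $\mu_\lambda$ be the unramified character which
sends the arithmetic Frobenius to $\lambda$. We call an odd irreducible
representation
$\rbar:\operatorname{Gal}(\overline{\Q}/\Q)\to\mathrm{GL}_2(\overline{\F}_p)$
\emph{generic} if it is unramified outside $p$ and if
\[ \rbar|_G\simeq\omega^{e}\otimes
\begin{pmatrix}\omega^{k_0-1}\mu^{-1}&*\\0&\mu\end{pmatrix} \]
is nonsplit, with $\mu$ unramified and $4\leq k_0\leq p-3$. Its multiplicity
$m(\rbar)$ is the number of normalized eigenforms of level $1$ and weight $k_0$
which lift $\rbar\otimes\omega^{-e}$. It is positive by Serre's conjecture, which in
level $1$ is a theorem of Khare.

\begin{theo}\label{C}
Let $p\geq 11$, let $\rbar$ be generic with $\det\rbar=\omega^{h}$, and let $j$ be
good and congruent to $e$ or to $e+k_0-1$ modulo $p-1$. Consider the newforms of
weight $k$ and level $\Gamma_0(p)$ which lift $\rbar$ and have $v(\LL)=-\ell_j$.
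\begin{enumerate}
\item There are between $1$ and $m(\rbar)$ of them of each sign. Each one is
congruent modulo $p^{(\ell_j+1)/m(\rbar)}$ to one of the opposite sign.
\item If $m(\rbar)=1$, then the global conjecture holds for both of them.
\item If $m(\rbar)=1$, then as $j$ varies these newforms make up a proportion at
least $1-2/(p-1)-o(1)$, for $k\to\infty$, of all the newforms of weight $k$ and
level $\Gamma_0(p)$ which lift $\rbar$.
\end{enumerate}
\end{theo}

For example, (2) and (3) apply to the twists of the representation attached to
$\Delta$ by the powers of $\omega$, for $p=17$ and $p=19$. We do not prove the
global conjecture for the remaining newforms.

\subsection{Method of proof}
In a suitable basis, the Frobenius of $V_{k,\LL,\varepsilon}$ is a multiple of the
matrix
\begin{equation}\label{family}
\Phi(b,\nu)=\begin{pmatrix}\nu b&b\\p(\nu^2b-1/b)&p\nu b\end{pmatrix}
=\begin{pmatrix}1&0\\p\nu&1\end{pmatrix}
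\begin{pmatrix}0&b\\-p/b&0\end{pmatrix}
\begin{pmatrix}1&0\\\nu&1\end{pmatrix},
\end{equation}
where $b=\varepsilon(1-p)\LL$ and $\nu=\varepsilon/b$. Thus $V_{k,\LL,1}$ and
$V_{k,-\LL,-1}$ are the members $\nu=\pm1/b$ of a single family, and their
parameters are congruent modulo $p^\ell$. The other members only give
representations of the Galois group of the Kummer tower, but this is enough.

What has to be shown is that the family is integral on a large disc. Proving
congruences by means of an integral family, obtained by correcting an approximate
solution, is the technique used for crystalline representations by Berger, Li and
Zhu \cite{BLZ04}. We carry out the correction on period matrices, over the rings
of Fargues and Fontaine. For theorem \ref{A}, we bound the periods by a convexity
argument. For theorem \ref{B}, we write down approximate periods, to first order
in $\nu$, in terms of Pad\'e approximants of the logarithm.

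\subsection{Plan of the article}
Chapter 2 describes semistable representations in terms of period matrices.
Chapter 3 contains the correction procedure, the bound on the periods and the
explicit construction. The three theorems are proved in chapter 4, and chapter 5
lists some questions that remain open.

\section{Representations of $G$ and their periods}

\subsection{Rings of periods}
Let $\mathbf{C}^\flat$ be the tilt of $\mathbf{C}_p$ and let
$\Ainf=W(\OO_{\mathbf{C}^\flat})$. Choose $p^\flat=(p,p^{1/p},\dots)$ and
$\zeta=(1,\zeta_p,\dots)$, and put
\[ u=[p^\flat],\qquad z=u/p,\qquad t=\log[\zeta]. \]
Let $\chi$ be the cyclotomic character, and define $\kappa:G\to\Zp$ by
$g(u)=[\zeta]^{\kappa(g)}u$. The inertia group permutes the choices of $p^\flat$
transitively, so $\kappa$ takes every value on it. Let $G_\infty=\kappa^{-1}(0)$.

For $s>0$ and $x=\sum p^n[x_n]\in\Ainf[1/p,1/u]$, let
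$v_s(x)=\min_n(n+s\,v(x_n))$, where $v(p^\flat)=1$. If $I\subset(0,\infty)$ is a
compact interval, let $\B_I$ be the completion for $v_I=\min_{s\in I}v_s$. We write
$\B_s=\B_{[s,s]}$ and $\B=\varprojlim\B_I$. We use the following facts, for which
see \cite{FF18} and \cite{KL15}.
\begin{enumerate}
\item[(a)] Each $v_s$ is multiplicative and $G$-invariant, and
$v_s(\phi x)=v_{ps}(x)$. The function $s\mapsto v_s(x)$ is concave.
\item[(b)] If $I\cap J$ is a rational point $s$, then elements of $\B_I$ and
$\B_J$ which agree in $\B_s$ come from $\B_{I\cup J}$.
\item[(c)] An element of $\B$, or of $\B_I$ with $1\in I$, lies in
$\Fil^h\B_{\mathrm{dR}}$ if and only if it is divisible by $(z-1)^h$. We have
$\B^{\phi=p^h}\cap\Fil^h=\Qp t^h$.
\item[(d)] The element $t/(z-1)$ is a unit of $\B_I$ if $I\subset(1/p,p)$. For
$1/p\leq s\leq p$, we have $v_s(t)=v_s([\zeta]-1)=\min(s,1)+s/(p-1)$.
\end{enumerate}

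Our rings of coefficients $S$ are affinoid $\Qp$-algebras, with a
submultiplicative norm $p^{-v}$ that has an orthogonal basis. The ones that occur
are finite extensions of $\Qp$, the rings of closed polydiscs over them, and the
dual numbers over these. We put $S_I=S\widehat{\otimes}\B_I$ and extend $v_s$ and
$\Fil^h$ coordinatewise. The valuation of a matrix is the least valuation of its
entries.

\subsection{Period matrices}
If $\Phi\in\mathrm{M}_2(S)$ has determinant $p$, let $V(\Phi)$ be the $S$-module of
row vectors $(x,y)\in(S\widehat{\otimes}\B)^2$ such that
\begin{gather}
\phi(x,y)=p^{k/2-1}(x,y)\Phi, \label{frob}\\
y+x\log z\in\Fil^h. \label{fil}
\end{gather}
The group $G_\infty$ acts on $V(\Phi)$. By (c), the determinant of two elements of
$V(\Phi)$ belongs to $St^h$. A \emph{period matrix} for $\Phi$ is a $2\times2$
matrix $P$ whose rows are in $V(\Phi)$ and whose determinant is in $S^\times t^h$.
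By Cramer's rule its rows form a basis of $V(\Phi)$. We can therefore write
$g(P)=\rho_P(g)P$ for $g\in G_\infty$, with $\rho_P(g)\in\mathrm{GL}_2(S)$
continuous in $g$ and of determinant $\chi^h(g)$. The trace
$\tau_g(\Phi)=\tr\rho_P(g)$ does not depend on $P$, and it commutes with continuous
base change in $S$.

If $\Phi=\left(\begin{smallmatrix}\varepsilon&b\\0&\varepsilon p\end{smallmatrix}\right)$
with $\varepsilon=\pm1$, then the action extends to $G$ by
\[ g*(x,y)=(gx,\ gy+\kappa(g)t\,gx), \]
because $g(\log z)=\log z+\kappa(g)t$. In this case we define $\rho_P(g)$ and
$\tau_g(\Phi)$ for all $g\in G$, by $g*P=\rho_P(g)P$.

Let $E$ be a finite extension of $\Qp$ and let $\LL\in E^\times$. By definition,
$V_{k,\LL,\varepsilon}=\operatorname{Hom}_{E,\phi,N,\Fil}(D,E\otimes\B_{\mathrm{st}})$,
where $D=Ee_1\oplus Ee_2$ with
\[ \phi(e_1)=\varepsilon p^{k/2}e_1,\qquad \phi(e_2)=\varepsilon p^{k/2-1}e_2,
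\qquad Ne_1=e_2, \]
and where the filtration has jumps $0$ and $h$, with $\Fil^hD=E(e_1+\LL e_2)$. This
representation has dimension $2$ and is absolutely irreducible. Our conventions are
$\log p=0$ and $N(\log u)=1$; the other sign for $N$ replaces $\LL$ by $-\LL$. An
element of $V_{k,\LL,\varepsilon}$ sends $e_2$ to $x$ and $e_1+\LL e_2$ to
$y+x\log u$, with $x,y\in E\otimes\B$, and this identifies
\begin{equation}\label{ident}
V_{k,\LL,\varepsilon}=V(\Phi(b,\varepsilon/b)),\qquad b=\varepsilon(1-p)\LL .
\end{equation}
By the comparison isomorphism, any basis of this space is a period matrix.

Let $\nn(\nu)=\left(\begin{smallmatrix}1&0\\\nu&1\end{smallmatrix}\right)$. It follows
from \eqref{family} that
\begin{equation}\label{move}
\Phi(b',\nu')=\nn(p\nu'-p\nu)\cdot\Phi(b,\nu)\cdot
\nn(-\nu)\diag(b/b',b'/b)\,\nn(\nu').
\end{equation}

\subsection{Traces and restriction to $G_\infty$}

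\begin{lemm}\label{trace}
Let $p\geq5$ and $g\in G$. The trace of $g$ on a representation of $G$ of rank $2$
is a polynomial with integer coefficients, which depends only on $g$, in traces of
elements of $G_\infty$ and values of the determinant.
\end{lemm}

\begin{proof}
The group $G$ acts transitively on $\{\zeta^ap^\flat\}\simeq\Zp$, by
$a\mapsto\chi(g)a+\kappa(g)$. If $\omega(g)\neq1$, then $g$ has a fixed point, so it
is conjugate to an element of $G_\infty$. If $\omega(g)=1$, choose $\gamma$ with
$\omega(\gamma)\neq\pm1$. We have
$\tr g=\tr(g\gamma^{-1})\tr\gamma-\det\gamma\cdot\tr(g\gamma^{-2})$, and the first
case applies to the three traces on the right.
\end{proof}

\section{Families of period matrices}

\subsection{Correcting an approximate period matrix}
Let $s_1<1<s_2\leq ps_1$ be rational numbers, and let $I=[s_1,s_2]$ and
$J=[s_2,ps_1]$. The next two statements are quantitative forms of the vanishing of
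$H^1(\OO)$ on the Fargues--Fontaine curve and of the openness of the \'etale locus
(\cite{FF18,KL15}). We need them without any loss depending on $s_1$ and $s_2$.

\begin{lemm}\label{additive}
Let $A_1\in S_{s_2}$ and $A_2\in S_{s_1}$ have valuation at least $n$. There exist
$Z_I\in S_I$ and $Z_J\in S_J$, of valuation at least $n$, such that
$Z_I-Z_J=A_1$ in $S_{s_2}$ and $Z_I-\phi(Z_J)=A_2$ in $S_{s_1}$.
\end{lemm}

\begin{proof}
We may assume that $S=\Qp$. An element of $\B_s$ of valuation at least $n$ is a
convergent sum of terms $p^i[x]$ of valuation at least $n$. Write $A_1=A^-+A^+$,
where $A^-$ collects the terms with $v(x)\leq0$ and $A^+$ the others. Then
$v_I(A^-)\geq n$ and $v_J(A^+)\geq n$. Subtracting the contribution of the pair
$(A^-,-A^+)$, we may assume that $A_1=0$.

It remains to find $Z\in\B_{[s_1,ps_1]}$ of valuation at least $n$ with
$Z-\phi(Z)=A_2$. By successive approximation, it is enough to do so for
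$A_2=p^i[x]$, up to an error of valuation at least $v_{s_1}(A_2)+1$. If $v(x)>0$, take
$Z=\sum_{m\geq0}p^i[x^{p^m}]$. If $v(x)\leq0$, choose $y$ with $y-y^p=x$ and take
$Z=p^i[y]$. Since $v(y)=v(x)/p$, we have $v_s(Z)\geq v_{s_1}(A_2)$ for
$s\leq ps_1$, and the error $p^i([y]-[y^p]-[x])$ belongs to $p^{i+1}[x]\Ainf$.
\end{proof}

\begin{prop}\label{correct}
Let $\Phi\in\mathrm{M}_2(S)$ have determinant $p$. Let $P_I\in\mathrm{M}_2(S_I)$
have rows satisfying \eqref{fil}, and let $P_J\in\mathrm{GL}_2(S_J)$. Suppose that
\[ P_J=(1+A_1)P_I\ \text{ over }S_{s_2},\qquad
\phi(P_J)=p^{k/2-1}(1+A_2)P_I\Phi\ \text{ over }S_{s_1}, \]
where $A_1$ and $A_2$ have valuation at least $n>0$. Then $\Phi$ has a period matrix
$P$ such that $P=(1+Z)P_I$ over $S_I$, with $v_I(Z)\geq n$.
\end{prop}

\begin{proof}
Apply lemma \ref{additive} to each entry, and replace $P_I$ and $P_J$ by
$(1+Z_I)P_I$ and $(1+Z_J)P_J$. Condition \eqref{fil} is preserved, and the new
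errors
\[ (1+Z_J)(1+A_1)(1+Z_I)^{-1}-1,\qquad (1+\phi Z_J)(1+A_2)(1+Z_I)^{-1}-1 \]
have valuation at least $2n$. Iterating, we reach $A_1=A_2=0$ in the limit. By (b),
the two matrices then glue to a matrix $P$ on $[s_1,ps_1]$, and \eqref{frob} extends
$P$ to $(0,\infty)$. Its determinant belongs to $St^h$ and is invertible in $S_J$,
so it belongs to $S^\times t^h$.
\end{proof}

Suppose in addition that $g(P_I)=\rho_0(g)P_I$, where $\rho_0(g)\in\mathrm{M}_2(S)$
has valuation at least $0$. Then
\begin{equation}\label{cong}
\rho_P(g)=(1+gZ)\,\rho_0(g)\,(1+Z)^{-1}\equiv\rho_0(g)\bmod p^n .
\end{equation}
The same holds for the action $*$, since $g*((1+Z)P_I)=(1+gZ)(g*P_I)$.

\begin{coro}\label{perturb}
Let $P$ be a period matrix for $\Phi$, such that $v_s(P)+v_s(P^{-1})\geq-\iota$ for all
$s\neq1$ close to $1$. If $n>0$ and $M_1,M_2\in\mathrm{SL}_2(S)$ are congruent to
$1$ modulo $p^{n+\iota}$, then $M_1\Phi M_2$ has a period matrix which is equal to
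$(1+Z)P$ on an interval $I$ around $1$, with $v_I(Z)\geq n$.
\end{coro}

\begin{proof}
Take $s_1$ and $s_2$ close to $1$, $P_I=P$ and $P_J=PM_2$. Proposition
\ref{correct} applies to $M_1\Phi M_2$, with $A_1=P(M_2-1)P^{-1}$ and
$A_2=P(M_1^{-1}-1)P^{-1}$.
\end{proof}

\subsection{A bound for semistable periods}

\begin{prop}\label{bound}
Let $\LL\in E$ satisfy $1\leq\ell=-v(\LL)\leq\ell_{\max}$, and let $P$ be the period
matrix given by a basis of a $G$-stable lattice $T$ of $V_{k,\LL,\varepsilon}$. Then
$v_s(P)+v_s(P^{-1})\geq-3L-4$ for all $s\neq1$ close to $1$.
\end{prop}

\begin{proof}
Let $\bx$ and $\by$ be the columns of $P$, and put
\[ X(s)=v_s(\bx)-\tfrac12v_s(\det P),\qquad Y(s)=v_s(\by)-\tfrac12v_s(\det P). \]
These functions are continuous, and $v_s(P)+v_s(P^{-1})=2\min(X(s),Y(s))$. It is
therefore enough to prove that
\[ 2X(1)\geq-L-3\qquad\text{and}\qquad Y(1)\geq X(1)-L . \]

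We begin with the first inequality. By \cite[\S\S1.3, 2.1]{Ki06}, we have
$T=\operatorname{Hom}_\phi(\mathfrak{M},\OO_E\otimes\Ainf)$, where $\mathfrak{M}$ is
a free $\OO_E[[u]]$-module of rank $2$ whose Frobenius has determinant $(u-p)^h$ up
to a unit. By the construction of this isomorphism \cite[proof of 2.1.5]{Ki06}, the
coordinates $x$ and $y$ are the values of a homomorphism on two fixed sections of
$\mathfrak{M}$ over the open unit disc. Hence $P=UP_0$, where the entries of $P_0$
are power series in $E[[u]]$ converging on that disc, and where
$U\in\mathrm{M}_2(\OO_E\otimes\Ainf)$ is invertible over
$\OO_E\otimes W(\mathbf{C}^\flat)$.

The ring $E\otimes\B$ is a finite product of rings which are stable under inertia
and on which the $v_s$ are multiplicative. We work in one of the factors. The
Frobenius equation for $\det U$ shows that its reduction in $\mathbf{C}^\flat$ has
valuation $h/(p-1)$, so that $v_s(\det U)\leq hs/(p-1)$. Take $s$ irrational and
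close to $p^{-L}$. Then $v_s(\det U)\leq1$.

Let $(x_0,y_0)$ be the row of $P_0$ for which $v_s(x_0)$ is least, so that
$v_s(x_0)\leq v_s(\bx)$. Since $s$ is irrational, $x_0$ has a single dominant
monomial, and $r=y_0/x_0$ is a Laurent series $\sum r_iu^i$ which converges for
$v_s$. The vector $\mathbf{w}=\by-r\bx$ is the image under $U$ of a vector with
entries $0$ and $\pm\det P_0/x_0$. This gives
\[ v_s(\mathbf{w})\geq v_s(\det P)-1-v_s(\bx). \]
Choose $g$ in the inertia group with $\kappa(g)=p^L$. The relation
$g*P=\rho_P(g)P$ gives
\[ g(\mathbf{w})=\rho_P(g)(\mathbf{w}-\gamma\bx),\qquad
\gamma=g(r)-r+p^Lt=p^Lt+\sum_{i\neq0}r_iu^i\bigl([\zeta]^{ip^L}-1\bigr). \]
Both $g$ and $\rho_P(g)$ are isometries, so
$v_s(\gamma)\geq v_s(\mathbf{w})-v_s(\bx)\geq-2X(s)-1$.

Now put $\delta=v_s([\zeta]^{p^L}-1)$. By (a) and (d), $\delta$ is close to
$p/(p-1)$, and in particular $\delta>1/(p-1)$. The terms of $\gamma$ therefore have
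valuations $\delta$ and $\delta+v(ir_i)+is$. These are pairwise distinct, so
$v_s(\gamma)\leq\delta$. Letting $s$ tend to $p^{-L}$, we get $2X(p^{-L})\geq-3$ in
each factor, hence in $E\otimes\B$. Finally,
$\phi(\bx)=\varepsilon p^{(h-1)/2}\bx$ and $\phi(\det P)=p^h\det P$ imply that
$2X(ps)=2X(s)-1$. Hence $2X(1)\geq-L-3$.

For the second inequality, suppose that $Y(1)<X(1)-L$. Let $\Lambda$ be the Taylor
polynomial of degree $h-1$ of $\log z$ at $z=1$. We have $v_1(\Lambda)\geq-L$, and
by \eqref{fil} we can write $\by+\Lambda\bx=(z-1)^h\by'$ with
$\by'\in(E\otimes\B)^2$. For $s$ close to $1$, our assumption gives
\[ v_s(\by)=v_s(\by+\Lambda\bx)=h\min(s-1,0)+v_s(\by'). \]
The function $v_s(\by)-h\min(s-1,0)$ is thus concave near $1$, and hence
everywhere. By (d), the function $Y(s)-\frac h2\min(s-1,0)$ is then concave on
$[1/p,p]$. Comparing its values at $1/p$, $1$ and $p$, we find that
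\[ Y(1)\geq\frac{p}{p+1}Y(1/p)+\frac1{p+1}Y(p)+\ell_{\max}. \]
On the other hand, with $b$ as in \eqref{ident}, we have
\[ \phi(\by)=p^{(h-1)/2}(b\bx+\varepsilon p\by),\qquad
\phi^{-1}(\by)=p^{-(h+1)/2}(-b\bx+\varepsilon\by). \]
So $Y(p)$ and $Y(1/p)$ are both at least $\min(X(1)-\ell,Y(1))-\frac12$, and
\[ Y(1)\geq\min(X(1)-\ell,Y(1))-\tfrac12+\ell_{\max}. \]
Since $\ell_{\max}\geq\ell\geq1$, this forces $Y(1)\geq X(1)-\frac12$, a
contradiction.
\end{proof}

\subsection{Construction of explicit periods}\label{explicit}
In this paragraph, $p\geq11$ and $j$ is good. We work over the dual numbers
$\Q[\nu]$, with $\nu^2=0$ and $v(q_0+q_1\nu)=\min(v(q_0),v(q_1))$, and we put
$\nu_-=\nu$ and $\nu_+=p\nu$. Let $(n_-,n_+)$ be either $(a,a'+1)$ or $(a+1,a')$.
When needed, we distinguish the two cases by superscripts $(1)$ and $(2)$. Define
$x_i,y_i\in\Q[\nu]$ by
\[ R(\sigma)=\prod_{i=-n_-}^{-1}\frac1{\sigma-i-\nu_-}\
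\prod_{i=0}^{d-1}\frac1{(\sigma-i)^2}\
\prod_{i=d}^{d+n_+-1}\frac1{\sigma-i+\nu_+}
=\sum_i\left(\frac{x_i}{(\sigma-i)^2}+\frac{y_i}{\sigma-i}\right), \]
and put $x=\sum x_iz^i$ and $y=\sum y_iz^i$. Then $y+x\log z$ is the sum of the
residues of $R(\sigma)z^\sigma$. Since $R$ has degree $-h-1$, this sum is divisible
by $(\log z)^h$, so that $(x,y)$ satisfies \eqref{fil}. For $\nu=0$, this is the
classical construction of Pad\'e approximants by residues, due to Hermite and Mahler.

Put $x^-=x-\nu_-y$ and $x^+=x+\nu_+y$. Since $\nu^2=0$, we have $x^-_i=0$ for $i<0$
and $x^+_i=0$ for $i\geq d$. For $0\leq i<d$, we have
$x_i^\pm=R_i(i\pm\nu_\pm)$, where $R_i(\sigma)=(\sigma-i)^2R(\sigma)$. We call
$x^-_0$, $y_{-n_-}$, $x^+_{d-1}$ and $y_{d+n_+-1}$ the extreme coefficients. We take
\[ s_2=7/2,\quad s_1=s_2/p,\qquad\text{so that}\qquad
v_{s_2}(z)=5/2,\quad v_{s_1}(1/z)\geq15/22 . \]

\begin{lemm}\label{dominant}
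The Laurent polynomials $x$, $y$ and $x^\pm$ have the following properties.
\begin{enumerate}
\item All their coefficients have valuation at least $-h/(p-1)-O(L)$. The inverses
of the extreme coefficients have valuation at least $h/(p-1)-O(L)$.
\item Each of $x^-$ and $y$ is its lowest term times $1+A$, with
$v_{s_2}(A)\geq1/66$.
\item Each of $x^+$ and $y$ is its highest term times $1+A$, with
$v_{s_1}(A)\geq1/66$.
\end{enumerate}
\end{lemm}

\begin{proof}
The $y_i$ with $i<0$ or $i\geq d$, and the values of $R_i$ at $i$ and at
$i\pm\nu_\pm$, are inverses of products of $h$ or $h-1$ elements of $\Z[\nu]$. The
constant terms of these elements are nonzero, are at most $h$ in absolute value, and
form at most four runs of consecutive integers. The product of a run of length $m$
has valuation $m/(p-1)+O(L)$. Differentiating in $\nu$ or in $\sigma$ introduces
one more denominator, of valuation at most $L$. This proves (1).

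By (1) and since $a,d\geq C_0L$, the terms at distance at least $\min(a,d)$ from the
extreme term satisfy the bounds in (2) and (3). For the other terms, we compare
consecutive coefficients. The products telescope, and using $\nu^2=0$ we get
\begin{align}
\frac{y_{-n_-+m}}{y_{-n_-+m-1}}&=
-\frac{(n_-+d-m+\nu_+-\nu_-)(n_-+d+n_+-m-\nu_+-\nu_-)}{m\,(n_--m-2\nu_-)},
\label{ratioy}\\
\frac{x^-_m}{x^-_{m-1}}&=
\frac{(d-m+\nu_++\nu_-)(d+n_+-m-\nu_++\nu_-)}{m\,(n_-+m-2\nu_-)},\notag
\end{align}
for $1\leq m<n_-$ and $1\leq m<d$ respectively. The symmetry
$\sigma\mapsto d-1-\sigma$ gives the same formulas at the upper end, with the
indices $+$ and $-$ exchanged. In each of the four cases, the coefficient at distance
$m$ from the extreme one, divided by the extreme one, thus has the form
\begin{equation}\label{quot}
\pm\frac{1}{m!}\prod_{l=1}^m\frac{(B-l)(B'-l)}{N_l-2\nu_\pm},
\end{equation}
where $B,B'\in\Z[\nu]$ and $N_l$ is one of $n_--l$, $n_-+l$, $n_+-l$, $n_++l$.

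Let $w=\max_{l\leq m}v(N_l)$, so that $w\geq\lfloor\log_pm\rfloor$. Counting
multiples of each power of $p$ gives $v(N_1\cdots N_m)\leq v(m!)+w$. It also shows
that a product of $m$ consecutive integers has valuation at least $v(m!)$, and at
least $v(m!)-w$ once one factor is deleted. The coefficient of $\nu$ in \eqref{quot}
is an integral combination of terms obtained by deleting one factor of the numerator
or by repeating one $N_l$. Hence \eqref{quot} has valuation at least $-2w$.

At the lower end, $n_-\in\{a,a+1\}$ and condition (3) in the definition of a good
integer gives $w\leq m$. The corresponding term of $A$ has valuation at least
$5m/2-2m$. At the upper end, $n_+\in\{pa+\beta,pa+\beta+1\}$. If $p$ divides $N_l$,
then $N_l$ is $p(a-i)$ or $p(a+1+i)$ for some $i\geq0$, and $l\geq3+pi$ because
$3\leq\beta\leq p-4$. In this case $v(N_l)\leq1+i\leq l/3$. Hence $w\leq m/3$, and
the corresponding term of $A$ has valuation at least $15m/22-2m/3=m/66$.
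\end{proof}

Choose $\varpi\in\Qpbar$ with $\varpi^{p-1}=p$, and put
$z^{1/(p-1)}=[(p^\flat)^{1/(p-1)}]/\varpi\in\Qp(\varpi)\otimes\B$. The group
$G_\infty$ acts on this element by $\omega\mu_{-1}$, and
$\phi(z^\gamma)=p^{(p-1)\gamma}z^{p\gamma}$ for $\gamma\in\frac1{p-1}\Z$. Let
\[ \alpha=\frac{j}{p-1},\qquad\alpha'=\frac{h-j}{p-1},\qquad
\theta=\frac{\beta}{p-1}=\alpha-\alpha'-a, \]
and define
\[ Q=\begin{pmatrix}z^\alpha&0\\0&z^{\alpha'+a+1}\end{pmatrix}
\begin{pmatrix}x^{(1)}&y^{(1)}\\x^{(2)}&y^{(2)}\end{pmatrix}. \]
The lowest terms of the entries of $Q\nn(-\nu)$, and the highest terms of the entries
of $Q\nn(p\nu)$, can be written respectively as
\[ \begin{pmatrix}\xi_1z^\alpha&q_1\eta_2z^{\alpha'+\theta}\\
q_2\xi_1z^{\alpha+1-\theta}&\eta_2z^{\alpha'}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}q_3\xi_2z^{p\alpha'+\theta-1}&\eta_1z^{p\alpha}\\
\xi_2z^{p\alpha'}&q_4\eta_1z^{p\alpha-\theta}\end{pmatrix}, \]
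where $\xi_1,\xi_2,\eta_1,\eta_2$ are extreme coefficients. We have
$R^{(2)}/R^{(1)}=(\sigma-j+\nu_+)/(\sigma+a+1-\nu_-)$. Evaluating this function, and
using \eqref{ratioy} and its mirror image with $m=1$ for $q_1$ and $q_4$, we find
\[ q_1=\frac{h-j_\nu}{a-2\nu},\quad q_2=\frac{-j_\nu}{a+1-2\nu},\quad
q_3=\frac{j_\nu-h}{a'+1-2p\nu},\quad q_4=\frac{j_\nu}{a'-2p\nu}, \]
where $j_\nu=j-(p-1)\nu$. Since $j$ is good, these belong to $\Zp[\nu]$. By lemma
\ref{dominant}, there is a $\delta>0$, which depends only on $p$, such that
\begin{equation}\label{ends}
\begin{aligned}
Q\nn(-\nu)&=(1+A)\begin{pmatrix}\xi_1z^\alpha&0\\0&\eta_2z^{\alpha'}\end{pmatrix},
& v_{s_2}(A)&\geq\delta,\\
Q\nn(p\nu)&=(1+A')\begin{pmatrix}0&\eta_1z^{p\alpha}\\\xi_2z^{p\alpha'}&0\end{pmatrix},
& v_{s_1}(A')&\geq\delta .
\end{aligned}
\end{equation}

The determinant of $Q$ has lowest term $\xi_1\eta_2z^{\alpha+\alpha'}$ and highest
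term $-\xi_2\eta_1z^{\alpha+\alpha'+h}$, and it is divisible by $(z-1)^h$. Since $h$
is odd, we get
\begin{equation}\label{det}
\det Q=\xi_1\eta_2\,z^{\alpha+\alpha'}(1-z)^h,\qquad \xi_1\eta_2=\xi_2\eta_1 .
\end{equation}
Define $b_j,c\in\Q$ by
\[ b_j(1+c\nu)=(-1)^{j+1}p^{k/2-j}\,\eta_1/\xi_1 . \]
The definition of $R^{(1)}$ gives
\begin{align*}
\pm1/\xi_1&=\prod_{l=1}^{d-1}(l+\nu)^2\ \prod_{l=1}^{a}(l-2\nu)\
\prod_{l=d}^{j}(l-(p-1)\nu),\\
1/\eta_1&=a'!\prod_{l=a'+1}^{j}(l-p\nu)^2\prod_{l=j+1}^{j+a}(l-(p+1)\nu),
\end{align*}
so that $v(b_j)=-\ell_j$ and $2c=(1-p)c_j$.

Let $\lambda_0$ be a root of unity of order prime to $p$, and let
$F=\Qp(\lambda_0)$. Let $S$ be the ring of functions, over $F(\varpi)$, on a closed
disc of radius $<1$ centered at $\lambda_0$, and let $\lambda\in S$ be the coordinate.

\begin{prop}\label{dual}
Over $S[\nu]$, the matrix $\Phi=\Phi(\lambda b_j(1+c\nu),\nu)$ has a period matrix
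$P$ such that $v_s(P)+v_s(P^{-1})\geq-O(L)$ for $s\neq1$ close to $1$, and such that
\[ \rho_P(g)\equiv\diag\bigl(\omega^j\mu_{1/\lambda}(g),\
\omega^{h-j}\mu_\lambda(g)\bigr)\bmod p^\delta\qquad\text{for }g\in G_\infty . \]
\end{prop}

\begin{proof}
Write $b=\lambda b_j(1+c\nu)$. By \eqref{family} and \eqref{ends}, we have at $s_1$
\begin{align*}
\phi(Q)\,\nn(-\nu)&=(1+\phi A)\diag\bigl(p^j\xi_1z^{p\alpha},\
p^{h-j}\eta_2z^{p\alpha'}\bigr),\\
p^{k/2-1}Q\Phi\,\nn(-\nu)&=(1+A')\diag\bigl(-p^{k/2}\eta_1z^{p\alpha}/b,\
p^{k/2-1}b\,\xi_2z^{p\alpha'}\bigr).
\end{align*}
By \eqref{det}, the quotient of the first diagonal matrix by the second is
$\Theta=(-1)^j\diag(\lambda,-1/\lambda)$. Since $v(\lambda-\lambda_0)>0$, there is a
diagonal matrix $\Omega$ over $S\widehat{\otimes}W(\overline{\F}_p)$ with
$v(\Omega^{\pm1})\geq0$ and $\phi(\Omega)=\Omega\Theta^{-1}$: its entries are periods
of unramified characters. We then have
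$\phi(\Omega Q)=p^{k/2-1}(1+A_2)\Omega Q\Phi$ with $v_{s_1}(A_2)\geq\delta$.

Apply proposition \ref{correct} with $J=\{s_2\}$ and $P_I=P_J=\Omega Q$. It gives a
period matrix $P=(1+Z)\Omega Q$ with $v_I(Z)\geq\delta$. The bound on $P$ follows
from lemma \ref{dominant}(1) and \eqref{det}. The group $G_\infty$ acts on the two
rows of $\Omega Q$ by the characters
$\mu_{(-1)^j/\lambda}\,(\omega\mu_{-1})^j=\omega^j\mu_{1/\lambda}$ and
$\mu_{(-1)^{j+1}\lambda}\,(\omega\mu_{-1})^{h-j}=\omega^{h-j}\mu_\lambda$. The
congruence therefore follows from \eqref{cong}.
\end{proof}

\section{Applications}

\subsection{Congruences for every prime}

\begin{proof}[Proof of theorem \ref{A}]
Let $E$ contain $\LL$ and $\LL'$, and put $b=(1-p)\LL$ and $b'=-(1-p)\LL'$. The
numbers $b'/b-1$, $\nu=1/b$ and $\nu'=-1/b'$ have valuation at least $\ell-C$. By
\eqref{move}, we have $\Phi(b',\nu')=M_1\Phi(b,\nu)M_2$, where
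$M_1,M_2\in\mathrm{SL}_2(E)$ are congruent to $1$ modulo $p^{\ell-C}$.

Let $P$ be the period matrix of a stable lattice in $V_{k,\LL,1}$. By proposition
\ref{bound} and corollary \ref{perturb}, $\Phi(b',\nu')$ has a period matrix
$P'=(1+Z)P$ with $v_I(Z)\geq n$. By \eqref{cong} for the action $*$, we have
$\rho_{P'}(g)\equiv\rho_P(g)\bmod p^n$ for all $g\in G$. By \eqref{ident}, the rows
of $P'$ span the required lattice in $V_{k,\LL',-1}$.
\end{proof}

For small primes, this shows that (i) and (ii) in the global conjecture imply (iii)
up to the same error.

\begin{coro}
Let $p\leq7$, and let $f$ and $f'$ be newforms of weight $k$ and level $\Gamma_0(p)$,
with coefficients in $\Zp$, which satisfy \textup{(i)} and \textup{(ii)}. If
$\ell=-v(\LL(f))\leq\ell_{\max}$, then they are congruent modulo
$p^{\ell-C_{p,k}-3L-4}$.
\end{coro}

\begin{proof}
By a result of Chenevier recalled in \cite[\S2.2]{CG26}, the two global
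representations factor through a common quotient of
$\operatorname{Gal}(\overline{\Q}/\Q)$ onto which $G$ surjects.
\end{proof}

\subsection{The exact exponent}
We keep the notation of \S\ref{explicit}, and write $\ell=\ell_j$. Note that
$\ell\geq5a-O(L)$. For $\lambda\in\Zpbar^\times$ and $\varepsilon=\pm1$, let
\[ V_\varepsilon(\lambda)=V_{k,\LL,\varepsilon},\qquad\text{where}\quad
\varepsilon(1-p)\LL=\lambda b_j+\varepsilon c . \]
For each $\varepsilon$, this parameterizes all the $\LL$ of valuation $-\ell$.

\begin{prop}\label{disc}
For $g\in G$, the trace of $g$ on $V_\varepsilon(\lambda)$ is given, on the open disc
$v(\lambda-\lambda_0)>0$, by a power series
$\tau^\varepsilon_g\in\OO_F[[\lambda-\lambda_0]]$ which depends continuously on $g$.
We have
\[ \tau_g^{+}\equiv\tau_g^{-}\bmod p^{\ell+1}\qquad\text{and}\qquad
\tau_g^\varepsilon\equiv\omega^j\mu_{1/\lambda}(g)+\omega^{h-j}\mu_\lambda(g)\bmod p . \]
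\end{prop}

\begin{proof}
Put $b=\lambda b_j\in S$. Setting $\nu=0$ in proposition \ref{dual} gives a period
matrix for $\Phi(b,0)$. Now let $\gamma$ and $\nu$ be independent variables. By
\eqref{move}, corollary \ref{perturb} and \eqref{cong}, there is an integer
$\iota=O(L)$ such that $\Phi(b(1+\gamma),\nu)$ has a period matrix over
$S\langle\gamma/p^\iota,\nu/p^\iota\rangle$, with integral traces. For $g\in G_\infty$,
we can thus write
\[ \tau_g(\Phi(b(1+\gamma),\nu))=\tau_0+\tau_1\gamma+\tau_2\nu+\cdots, \]
where the coefficients of degree $i$ have valuation at least $-i\iota$.

Since traces commute with base change, these coefficients are compatible when the
disc grows, and they are invariant under $\operatorname{Gal}(F(\varpi)/F)$. They
therefore belong to $F[[\lambda-\lambda_0]]$. Specialize to $\nu^2=0$ and
$\gamma=c\nu$. Proposition \ref{dual} shows that the two series
\[ \tau_0-\omega^j\mu_{1/\lambda}(g)-\omega^{h-j}\mu_\lambda(g)
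\qquad\text{and}\qquad c\tau_1+\tau_2 \]
have valuation at least $\delta>0$ on every closed disc of radius $<1$. Since $F$ is
unramified, they belong to $p\,\OO_F[[\lambda-\lambda_0]]$.

By \eqref{ident}, the family $V_\varepsilon(\lambda)$ is the specialization at
$\gamma=\varepsilon c/b$ and $\nu=\varepsilon/(b+\varepsilon c)$. Both have valuation
at least $\ell-L$, and $v(\nu-\varepsilon/b)\geq2\ell-L$. Hence
\[ \tau_g^\varepsilon\equiv\tau_0+\frac{\varepsilon}{b}(c\tau_1+\tau_2)
\bmod p^{2\ell-2L-2\iota}. \]
If $C_0$ is large enough, the exponent on the right is at least $\ell+1$, so that
$\tau^\varepsilon_g\equiv\tau_0\bmod p^{\ell+1}$. This proves the proposition for
$g\in G_\infty$. The whole of $G$ acts continuously on the two specializations, with
determinant $\chi^h\equiv\omega^h\bmod p$, and lemma \ref{trace} gives the general
case.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
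Write $V_{k,\LL,1}=V_+(\lambda)$ and $V_{k,\LL',-1}=V_-(\lambda')$. Then
\begin{equation}\label{sum}
\lambda-\lambda'=(1-p)(\LL+\LL'-c_j)/b_j .
\end{equation}
By proposition \ref{disc}, it is enough to show that $V_-(\lambda)$ and
$V_-(\lambda')$ are congruent modulo $p^n$ if and only if $v(\lambda-\lambda')\geq n$.
Since $\omega^j\neq\omega^{h-j}$, either condition implies that $\lambda$ and
$\lambda'$ lie in the same residue disc. The second condition implies the first
because the $\tau_g^-$ are integral. Conversely, some $\Zp$-linear combination of the
$\tau^-_g$, for two lifts $g$ of Frobenius, is congruent to $\lambda$ modulo $p$. Such a
power series is an isometry on the residue disc.
\end{proof}

\subsection{Application to modular forms}
Let $\rbar$ and $j$ be as in theorem \ref{C}. There is a unique $\lambda_0$ such
that the semisimplification of $\rbar|_G$ is
$\omega^j\mu_{1/\lambda_0}\oplus\omega^{h-j}\mu_{\lambda_0}$. Let $\F$ be a large
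enough finite field and let $\OO=W(\F)$. Let $\mathcal{R}_p$ be the deformation ring
of $\rbar|_G$, and let $\mathcal{R}$ be the ring of deformations of $\rbar$ unramified
outside $p$, both with determinant $\chi^h$. The image of $\rbar$ is irreducible and of
order divisible by $p$, so it contains a conjugate of $\mathrm{SL}_2(\F_p)$. The
following results therefore apply.
\begin{enumerate}
\item[(R1)] The ring $\mathcal{R}_p$ is the universal ring for deformations, with
determinant $\chi^h$, of the pseudo-character $\tr\rbar|_G$ \cite[\S1.4]{Ki09}.
\item[(R2)] There is a presentation
$\mathcal{R}=\mathcal{R}_p[[X_1,\dots,X_r]]/(F_1,\dots,F_{r+1})$; see \cite{Bo07} and
\cite[\S4.1]{Ki07}.
\item[(R3)] The ring of deformations of $\rbar\otimes\omega^{-e}$ which are unramified
outside $p$ and Fontaine--Laffaille of weights $0$ and $k_0-1$ is a Hecke algebra, free
of rank $m(\rbar)$ over $\OO$ \cite{DFG04}.
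\item[(R4)] A $\Qpbar$-point of $\mathcal{R}$ whose restriction to $G$ is some
$V_{k,\LL,\varepsilon}$ comes from a newform \cite{Ki09}. By local-global
compatibility, this newform has weight $k$ and level $\Gamma_0(p)$.
\end{enumerate}

By (R1) and proposition \ref{disc}, the series $\tau^\varepsilon_g$ define two maps
$\pi_\varepsilon:\mathcal{R}_p\to\OO[[\lambda-\lambda_0]]$, which are congruent modulo
$p^{\ell+1}$. They are surjective, since $\lambda$ is a combination of traces modulo
$p$. Let
\[ \mathcal{R}_\varepsilon=\mathcal{R}\otimes_{\mathcal{R}_p,\pi_\varepsilon}
\OO[[\lambda-\lambda_0]] . \]
Then $\mathcal{R}_+/p^{\ell+1}$ and $\mathcal{R}_-/p^{\ell+1}$ are the same quotient of
$\mathcal{R}$, and $\lambda$ has the same image in both. By (R4) and proposition
\ref{disc}, the $\Qpbar$-points of $\mathcal{R}_\varepsilon$ are exactly the newforms
of theorem \ref{C} with $a_p=\varepsilon p^{k/2-1}$.

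The passage from finiteness to flatness in the next lemma is the argument of B\"ockle
and of Khare and Wintenberger \cite{KW09}. For crystalline deformation spaces, a general
formula for the number of modular points on a component is proved in \cite{BBL26}.

\begin{lemm}\label{flat}
The ring $\mathcal{R}_\varepsilon$ is free of rank $m(\rbar)$ over $\OO$.
\end{lemm}

\begin{proof}
The local Fontaine--Laffaille ring of $\rbar|_G\otimes\omega^{-e}$, with fixed
determinant, is a power series ring in one variable over $\OO$. Its universal
representation is an extension of an unramified character $\psi$ by
$\chi^{k_0-1}\psi^{-1}$. Reducing modulo $p$ and twisting by $\omega^e$, we get a
quotient $\F[[X]]$ of $\mathcal{R}_p$. By (R1) and the second congruence of proposition
\ref{disc}, this quotient map factors through $\pi_\varepsilon\bmod p$. The resulting
surjection $\F[[\lambda-\lambda_0]]\to\F[[X]]$ is an isomorphism. By (R3),
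$\mathcal{R}_\varepsilon/p$ then has dimension $m(\rbar)$ over $\F$.

By (R2), $\mathcal{R}_\varepsilon$ is the quotient of a regular local ring of dimension
$r+2$ by $r+1$ elements. These elements and $p$ form a system of parameters, hence a
regular sequence, so $\mathcal{R}_\varepsilon$ is flat over $\OO$.
\end{proof}

\begin{lemm}\label{count}
The map $j\mapsto\ell_j$ is strictly increasing on the good integers. Each class modulo
$p-1$ for which $3\leq\beta\leq p-4$ contains at least
$\bigl(1-\frac2{p-1}\bigr)\frac{k}{2(p+1)}-O(L)$ good integers.
\end{lemm}

\begin{proof}
Let $j<\tilde\jmath$ be good, and let $a+m$ be the value of $a$ for $\tilde\jmath$. We
have $v(a'!)=a+v(a!)$. Moreover $j+a$ increases with $j$, and $d$ decreases. Hence
\[ \ell_{\tilde\jmath}-\ell_j\geq(\tilde\jmath-j)-m-2v\bigl((a+m)!/a!\bigr). \]
This is positive if $m=0$. If $m\geq1$, then
$\tilde\jmath-j\geq\frac{p-1}2(m-1)+3\geq5m-2$. Since $j$ is good, we also have
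$v((a+m)!/a!)\leq v(m!)+m-1\leq\frac{11}{10}m-1$. The difference is again positive.

When $j$ runs over a class modulo $p-1$, $\beta$ is fixed and $a$ runs over the integers
of one parity. Since $2d=h-(p+1)a-\beta$, condition (2) leaves $k/(2(p+1))-O(L)$
consecutive such values. For each $i$, condition (3) removes at most two classes modulo
$p^{i+1}$, and it removes nothing unless $i=O(L)$. The lemma follows from
$\sum_{i\geq0}2p^{-i-1}=2/(p-1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Put $m=m(\rbar)$. By lemma \ref{flat}, there are between $1$ and $m$ newforms of each
sign. Let $f$ be a point of $\mathcal{R}_\varepsilon$ and let
$T\in\mathcal{R}\otimes_\OO\Zpbar$. The characteristic polynomials of $T$ on
$\mathcal{R}_+$ and on $\mathcal{R}_-$ have degree $m$ and are congruent modulo
$p^{\ell+1}$. Hence some point $f'$ of $\mathcal{R}_{-\varepsilon}$ satisfies
$v(T(f)-T(f'))\geq(\ell+1)/m$. If every $f'$ failed this inequality for some $T_{f'}$,
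then a generic $\Zpbar$-linear combination of the $T_{f'}$ would fail it for all $f'$ at
once. So one $f'$ works for every $T$, and in particular for the traces of Frobenius
elements. This proves (1).

Suppose that $m=1$, and let $f$ and $f'$ be the two newforms. They satisfy (i) and
(iii). Their parameters $\lambda$ are congruent modulo $p^{\ell+1}$, so \eqref{sum}
gives $\LL(f)+\LL(f')\equiv c_j\bmod p$, which implies (ii). If $\ell>C_{p,k}$, any
newform which satisfies (i), (ii) and (iii) with respect to $f$ lifts $\rbar$, has
$v(\LL)=-\ell$ and has the sign of $f'$. It is therefore equal to $f'$. This proves (2).

The total number of newforms of weight $k$ and level $\Gamma_0(p)$ which lift $\rbar$
is $2mk/(p+1)+O_{\rbar}(1)$, by the dimension formulas of \cite{BP19} (see also
\cite{LTXZ22}). The two classes of $j$ have $\beta=k_0-1$ and $\beta=p-k_0$, and each
good $j$ in them gives two newforms. Lemma \ref{count} now gives (3).
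\end{proof}

Let us check the example given in the introduction. For $p=17$ and $p=19$, the form
$\Delta$ is ordinary and its residual representation is irreducible. If the restriction
to $G$ were split, there would be a companion cusp form of level $1$ and weight
$p-11\in\{6,8\}$ by \cite{Gr90}, and there is none. The representation is therefore
generic with $k_0=12$, and it has multiplicity $1$ because $\Delta$ spans the cusp forms
of level $1$ and weight $12$.

\section{Open questions}
We end with three questions that our results leave unanswered.
\begin{enumerate}
\item When $a$ is $p$-adically very close to a small integer, the denominators in
\eqref{quot} become large and the matrix $Q$ is no longer an approximate period matrix.
Theorem \ref{A} still applies. Is the exponent $\ell+1$ reached, for a suitable $\LL'$,
whenever the reduction is reducible and $\ell\leq\ell_{\max}$ is large? What is the best
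exponent when the reduction is irreducible?
\item If $m(\rbar)>1$, the two algebras $\mathcal{R}_\pm$ still agree modulo
$p^{\ell+1}$. To pair their points to nearly the same precision, one needs an upper bound
for the valuation of their discriminants. Is it $O(\log k)$ for most $j$?
\item Proposition \ref{correct} does not depend on the dimension. Is there an analogue of
\eqref{family} for semistable representations of dimension $n$ with maximal monodromy,
in which the signs are replaced by $n$-th roots of unity?
\end{enumerate}

\end{document}
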